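\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title{\textbf{\Large{FREE BOL LOOPS OF EXPONENT TWO\\ VIA AN ACTION ON PAIRS}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Grishkov, Rasskazova and Souza dos Anjos described the free Bol loops of exponent two
by means of a canonical form for their elements. In this paper, we give a short and
self-contained proof of their theorem. We let a free product of groups of order two act on
unordered pairs of words, and we show by a ping-pong argument that the stabilizer of each pair
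has order two. The canonical form and the multiplication law both follow from this fact.
\end{abstract}

\section{Introduction}

A \emph{loop} is a set with a multiplication that has an identity element $1$ and whose left and
right translations are all bijective. It is a \emph{(right) Bol loop} if
\begin{equation}\label{bol}
x((yz)y)=((xy)z)y
\end{equation}
for all $x,y,z$, and it has \emph{exponent two} if $xx=1$ for all $x$.

Bol loops of exponent two can be far from elementary abelian groups. Aschbacher \cite{Ach}
studied the finite ones by group-theoretic methods, and finite simple non-associative examples
were found by Nagy \cite{Na} and by Baumeister and Stein \cite{BS}. The free objects of the
variety were determined by Grishkov, Rasskazova and Souza dos Anjos \cite{GRS}. They define
explicit sets $R(X)\subset B(X)$ of non-associative words and prove that $R(X)$ is a
\emph{basis} of $B(X)$: each nonempty word in $B(X)$ is the reduction of a unique palindrome
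$y_1\dots y_m\dots y_1$ with $y_i\in R(X)$ and $y_i\ne y_{i+1}$
\cite[Theorem 4.12]{GRS}. This canonical form defines a multiplication, under which $B(X)$ is
the free Bol loop of exponent two on $X$ \cite[Theorem 5.2]{GRS}. The hard part is the
uniqueness of the palindrome. Its proof, the only one we know of, follows the cancellations
inside palindromes through several nested inductions, the last of which has ten cases.

In this paper, we prove both theorems, for the same sets and the same multiplication, without
analysing these cancellations. The free product $G$ of groups of order two indexed by $R(X)$
acts on $B(X)$, and so on its two-element subsets. We label each such pair with an element of
$R(X)$, in such a way that the generator indexed by $c$ takes every pair not labelled $c$ to a
pair labelled $c$ (Lemma \ref{label}). This property involves one generator at a time, so it can
be checked directly, and it replaces the whole uniqueness argument. The proof allows $X$ to be
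infinite. It also computes the canonical form term by term and determines all associating
triples of $B(X)$.

The construction in Section \ref{construction}, including the action of $G$, comes from
\cite{GRS}, and Lemma \ref{edge} is a version of the existence argument given there, but no
result of that paper is assumed. Actions on pairs were used by Tent and Ziegler \cite{TZ} in
their approach to the sharply $2$-transitive groups of Rips, Segev and Tent \cite{RST}. There
too, no nontrivial element fixes two points and any two points are interchanged by an
involution. The way we use the labels is Klein's ping-pong argument, and the passage from
involutions to a loop is the usual Baer correspondence \cite{Ba,Ach}. The new ingredient is the
labelling.

\section{Preliminaries}

Mappings act on the right. For an element $y$ of a loop $L$, let $\rho_y$ be the right
translation $x\mapsto xy$, and let $Mlt_r(L)$ be the group generated by all $\rho_y$. The
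\emph{left}, \emph{middle} and \emph{right nuclei} of $L$ consist of the elements that make
$(xy)z=x(yz)$ hold identically when put in the place of $x$, $y$ and $z$, respectively. Each
of them contains the center of $L$.

In a Bol loop of exponent two we have
\begin{equation}\label{rho}
\rho_y\rho_z\rho_y=\rho_{(yz)y}\qquad\text{and}\qquad (xy)y=x.
\end{equation}
The first formula restates \eqref{bol}, and the second is its case $z=1$. Such a loop is
\emph{free} on a subset $X$ if it is generated by $X$ and each mapping from $X$ to a Bol loop of
exponent two extends to a homomorphism.

The only result we quote is the normal form theorem for free products \cite[Chapter IV]{LS}, in
the following case. If $G$ is the free product of groups $\{e,\sigma_c\}$ of order two, then
every element of $G$ is uniquely a \emph{reduced} product $\sigma_{c_1}\cdots\sigma_{c_n}$, that
is, one with $n\ge0$ and $c_i\ne c_{i+1}$. Let $T$ be the set of all conjugates of the
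generators $\sigma_c$. It follows that each element of $T$ is uniquely of the form
\begin{equation}\label{pal}
\sigma_{c_1}\cdots\sigma_{c_{m-1}}\sigma_{c_m}\sigma_{c_{m-1}}\cdots\sigma_{c_1},
\qquad m\ge1,\quad c_i\ne c_{i+1},
\end{equation}
and all these products belong to $T$.

\section{Construction of the sets $R(X)$ and $B(X)$}\label{construction}

Fix a nonempty linearly ordered set $X$ of letters. Let $P$ be the set of non-associative words
on $X$, including the empty word $1$, with $1u=u1=u$. The number of letters in $u$ is its
\emph{length} $|u|$. Products without parentheses are read from the left, so that
$u_1u_2u_3=(u_1u_2)u_3$. A nonempty word can be written in exactly one way as
\[
u=u_1u_2\dots u_n,\qquad u_1\in X,\quad u_2,\dots,u_n\ne1 .
\]
We call $u_1,\dots,u_n$ the \emph{factors} of $u$ and the words $u_1\dots u_i$ its
\emph{initial segments}. We put
\[
\ell(u)=u_n\qquad\text{and}\qquad u^t=u_n\dots u_2u_1 .
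\]
If $\ell(u)\in X$, then the factors of $u^t$ are $u_n,\dots,u_1$, and $u^{tt}=u$.

Let $W$ be the set of words that have no subword $vv$ or $(uv)v$ with $v\ne1$. Thus consecutive
factors of a word in $W$ are distinct, and for $u,v\in W$ with $v\ne1$,
\begin{equation}\label{cancel}
uv\notin W\iff u=av\ \text{ for some } a\in W\ \ (\text{possibly } a=1).
\end{equation}
The \emph{reduction} $\pi:P\to W$ performs the cancellations $(av)v\mapsto a$ from the inside
out. Precisely, it fixes the words of $W$, it sends $uv$ to $a$ in the situation of
\eqref{cancel}, and it satisfies $\pi(uv)=\pi(\pi(u)\pi(v))$. By induction,
$|\pi(z)|<|z|$ whenever $z\notin W$.

We extend the order of $X$ to a linear order on $W$. Shorter words come first. Two products
$uv$ and $u'v'$ of nonempty words with $|uv|=|u'v'|$ are compared by $v$ and $v'$ or, if
$v=v'$, by $u$ and $u'$.

\begin{defi}\label{defR}
The set $R=R(X)$ is defined by recursion on length. It consists of the letters and of the words
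$z$ with $|z|\ge2$ such that:

(i) all factors of $z$ belong to $R$, and $\ell(z)\in X$;

(ii) $z,z^t\in W$ and $z<z^t$.

\noindent The set $B=B(X)$ consists of $1$ and of the nonempty words of $W$ whose factors all
belong to $R$.
\end{defi}

\noindent\textbf{Remark.} These are the sets of \cite[Definitions 3.10 and 3.13]{GRS}. Indeed,
the auxiliary set $D(X)$ used there consists of the words with $\ell(z)\in X$ that satisfy (ii).
Moreover, a word is a product $u_1\dots u_m$ of elements of $R$ if and only if all its factors
are in $R$, because $u_1$ can be replaced by its own factors.

\medskip

Note that $X\subset R\subset B$ and that initial segments of words in $B$ are in $B$. The order
enters the proof only through the following immediate consequence of the definition.

\medskip

\noindent$(*)$\quad \emph{Let $|z|\ge2$ and let $z$ satisfy {\rm(i)}. If $z$ and $z^t$ are
distinct elements of $W$, then exactly one of them is in $R$. Otherwise neither is in $R$.}

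\medskip

For $c\in R$, a \emph{$c$-edge} is a set $\{a,ac\}$ with $a\in B$ and $ac\in W$; the case $a=1$
is allowed. An \emph{edge} is a $c$-edge for some $c\in R$. By \eqref{cancel}, each $b\in B$
lies in exactly one $c$-edge, and the other element of that $c$-edge is $\pi(bc)$. So
$b\mapsto\pi(bc)$ is an involution of $B$ without fixed points. Therefore the free product $G$
of the groups $\{e,\sigma_c\}$, $c\in R$, acts on $B$ by
\begin{equation}\label{action}
b^{\sigma_{c_1}\cdots\sigma_{c_n}}=\pi(bc_1\dots c_n),
\end{equation}
and every element of $T$ acts as an involution without fixed points.

\section{Proof that $R(X)$ is a basis}

A \emph{pair} is a two-element subset of $B$. We will determine the stabilizers in $G$ of all
pairs. For $u,v\in B\setminus\{1\}$, with factors $u_1,\dots,u_m$ and $v_1,\dots,v_n$, put
\[
[u,v]=u_1\dots u_mv_n\dots v_1 .
\]
This word has length $|u|+|v|$, property $(*)$ applies to it, and $[u,v]^t=[v,u]$.

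\begin{defi}\label{arrow}
For distinct $u,v\in B\setminus\{1\}$, write $u\to v$ if
\[
[u,v]\notin W,\qquad\text{or}\qquad [u,v]\in R,\qquad\text{or}\qquad
\bigl(\,[u,v]=[v,u]\ \text{ and }\ |u|<|v|\,\bigr).
\]
\end{defi}

\begin{lem}\label{total}
Let $u,v\in B\setminus\{1\}$ be distinct. Then $u\to v$ or $v\to u$. If both relations hold,
then $\ell(u)=\ell(v)$.
\end{lem}

\begin{proof}
Put $z=[u,v]$, and suppose first that $z$ or $z^t$ is in $W$. If $z\ne z^t$, then $(*)$ shows
that exactly one of the two relations holds. If $z=z^t$, then $z\notin R$, and $|u|\ne|v|$
because $u$ and $v$ are distinct initial segments of $z$. Again exactly one relation holds.

Now let $z,z^t\notin W$, so that both relations hold, and suppose that $\ell(u)\ne\ell(v)$. Then
consecutive factors of $z$ are distinct. Let $wc$ be the shortest initial segment of $z$ outside
$W$, where $c$ is its last factor. Since $u\in W$, the word $u$ is an initial segment of $w$,
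and $c$ is a factor of $v$. As $\ell(w)\ne c$, it follows from \eqref{cancel} that $c=w$ and
that $w$ is not a letter. Hence $c$ is longer than every factor of $w$. So some factor of $v$ is
longer than every factor of $u$. By symmetry, some factor of $u$ is longer than every factor of
$v$, a contradiction.
\end{proof}

By Lemma \ref{total}, the following rules give each pair $p$ a well-defined \emph{label}
$\phi(p)\in R$:
\[
\phi(\{u,v\})=\ell(v)\ \text{ if } u\to v,\qquad\qquad
\phi(\{1,v\})=\begin{cases} v,&\text{if } v\in R,\\ \ell(v),&\text{if } v\notin R.\end{cases}
\]

\begin{lem}\label{label}
For every pair $p$ and every $c\in R$, we have $\phi(p)=c$ or $\phi(p^{\sigma_c})=c$.
\end{lem}

\begin{proof}
Let $\{a,ac\}$ and $\{b,bc\}$ be the $c$-edges, possibly equal, that contain the two elements of
$p$. In some order, $p$ and $p^{\sigma_c}$ are either $\{a,b\}$ and $\{ac,bc\}$, or $\{a,bc\}$
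and $\{b,ac\}$. Up to interchanging $a$ and $b$, there are three cases.

(i) The pairs are $\{a,b\}$ and $\{ac,bc\}$, with $b\ne1$. The word $[ac,bc]$ has the initial
segment $(ac)c\notin W$. Thus $ac\to bc$, and $\{ac,bc\}$ has label $\ell(bc)=c$.

(ii) The pairs are $\{a,bc\}$ and $\{b,ac\}$, with $a,b\ne1$. We have $[bc,a]=[b,ac]$ and
$[a,bc]=[ac,b]$, and $|bc|<|a|$ implies $|b|<|ac|$. Hence $bc\to a$ implies $b\to ac$. By Lemma
\ref{total}, we get $a\to bc$ or $b\to ac$, so one of the two pairs has label $c$.

(iii) The pairs are $\{1,bc\}$ and $\{b,c\}$. If $b=1$ or $bc\notin R$, then $\{1,bc\}$ has
label $c$. Otherwise $c=\ell(bc)$ is a letter and $[b,c]=bc\in R$. Then $b\to c$, and $\{b,c\}$
has label $c$.
\end{proof}

\begin{lem}\label{edge}
Every orbit of $G$ on pairs contains an edge.
\end{lem}

\begin{proof}
If $u,v\ne1$ and $v$ has factors $v_1,\dots,v_n$, then $\sigma_{v_n}\cdots\sigma_{v_1}$ takes
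$\{u,v\}$ to $\{\pi([u,v]),1\}$. So each orbit contains a pair $\{1,w\}$. Choose one with $|w|$
minimal. If $w\in R$, this pair is an edge.

Otherwise $w=bc$ with $b\ne1$ and $c\in R$, and the orbit contains
$\{1,w\}^{\sigma_c}=\{c,b\}$. By Lemma \ref{total}, we can write $\{c,b\}=\{u,v\}$ with
$u\to v$. Put $z=[u,v]$. The orbit contains $\{1,\pi(z)\}$, and $|z|=|w|$, so $z\in W$ by
minimality. Since $u\to v$, either $z\in R$ or $z=z^t$. In the first case $\{1,z\}$ is an edge.
In the second case the factors of $z$ form a palindrome in which consecutive terms are distinct,
so their number is odd, say $z=y_1\dots y_m\dots y_1$. Then $\sigma_{y_1}\cdots\sigma_{y_{m-1}}$
takes $\{1,z\}$ to the $y_m$-edge $\{y_1\dots y_{m-1},\,y_1\dots y_m\}$.
\end{proof}

\begin{prop}\label{stab}
The stabilizer in $G$ of any pair $\{u,v\}$ has order two. Its nontrivial element belongs to $T$
and interchanges $u$ and $v$.
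\end{prop}

\begin{proof}
By Lemma \ref{edge} and conjugation, it is enough to show that the stabilizer of a $d$-edge $p$
is $\{e,\sigma_d\}$. We have $p^{\sigma_d}=p$, so $\phi(p)=d$ by Lemma \ref{label}. Suppose that
the stabilizer has a third element. Multiplying it by $\sigma_d$ on the left and on the right
where necessary, we obtain a reduced product $\sigma_{c_1}\cdots\sigma_{c_n}$ that stabilizes
$p$, with $n\ge1$, $c_1\ne d$ and $c_n\ne d$.

Put $c_0=d$, $p_0=p$ and $p_i=p_{i-1}^{\sigma_{c_i}}$. If $\phi(p_{i-1})=c_{i-1}$, then
$\phi(p_{i-1})\ne c_i$, and Lemma \ref{label} gives $\phi(p_i)=c_i$. By induction
$\phi(p_n)=c_n\ne d$, which contradicts $p_n=p$.
\end{proof}

\begin{thm}\label{basis}
Each $y\in B(X)\setminus\{1\}$ can be written as $y=\pi(y_1\dots y_{m-1}y_my_{m-1}\dots y_1)$
for exactly one sequence $y_1,\dots,y_m$ in $R(X)$ with $y_i\ne y_{i+1}$.
\end{thm}

\begin{proof}
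By \eqref{pal} and \eqref{action}, the claim is that exactly one element of $T$ takes $1$ to
$y$. An involution that takes $1$ to $y$ stabilizes $\{1,y\}$, so this follows from Proposition
\ref{stab}.
\end{proof}

\noindent\textbf{Remark.} The labels compute this sequence. Put $p_1=\{1,y\}$ and
$p_{i+1}=p_i^{\sigma_{y_i}}$. Then $\sigma_{y_m}$ stabilizes $p_m$, and Lemma \ref{label} gives
$\phi(p_i)=y_i$ for $i=m,m-1,\dots,1$ in turn. So one starts from $\{1,y\}$ and keeps applying
the generator named by the current label, until it stabilizes the current pair.

\begin{ex}
Let $X=\{a,b\}$ with $a<b$. Then $r=ba$ is in $R$ and $ab$ is not. For $y=ab$ the procedure
visits $\{1,ab\}$, $\{b,a\}$ and $\{r,1\}$, whose labels are $b$, $a$ and $r$. Hence
$ab=\pi(b\,a\,r\,a\,b)$.
\end{ex}

\section{Main theorem}

\begin{defi}[{\cite[Definition 5.1]{GRS}}]
For $x,y\in B(X)$, put $x\circ1=x$ and, if $y\ne1$,
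\[
x\circ y=\pi(xy_1\dots y_{m-1}y_my_{m-1}\dots y_1),
\]
where $y_1,\dots,y_m$ is the sequence given by Theorem \ref{basis}.
\end{defi}

\begin{thm}\label{main}
$(B(X),\circ)$ is a Bol loop of exponent two, and it is free on $X$.
\end{thm}

\begin{proof}
Let $K=T\cup\{e\}$. By Proposition \ref{stab}, and since the elements of $T$ have no fixed
points, for any $u,v\in B$ exactly one element of $K$ takes $u$ to $v$. Let $t_y$ be the element
of $K$ that takes $1$ to $y$. Then $y\mapsto t_y$ is a bijection from $B$ to $K$, and
$x\circ y=x^{t_y}$ by \eqref{action}.

It follows that $1$ is an identity element and that $u\circ y=v$ has a unique solution $y$. The
equation $x\circ u=v$ has a unique solution because $t_u$ permutes $B$. Also
$y\circ y=1^{t_yt_y}=1$. Finally, $t_yt_zt_y$ is a conjugate of $t_z$, so it lies in $K$, and it
takes $1$ to $(y\circ z)\circ y$. Hence $t_yt_zt_y=t_{(y\circ z)\circ y}$, which is
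\eqref{bol}. Thus $B$ is a Bol loop of exponent two.

For $c\in R$ we have $t_c=\sigma_c$. So a word $bc\in B$ with $b\ne1$ and $c\in R$ equals
$b\circ c$, a product of two shorter elements of $B$. By induction, $X$ generates $B$.

Now let $f$ be a mapping from $X$ to a Bol loop $L$ of exponent two. Extend it to $P$ by
$f(1)=1$ and $f(uv)=f(u)f(v)$. By the second formula in \eqref{rho}, $f(\pi(z))=f(z)$ for all
$z\in P$. Take $y\in B\setminus\{1\}$, with sequence $y_1,\dots,y_m$. Repeated use of the first
formula in \eqref{rho} gives an element $k\in L$ such that
\[
\rho_{f(y_1)}\cdots\rho_{f(y_m)}\cdots\rho_{f(y_1)}=\rho_k .
\]
Hence $f(x\circ y)=f(x)k$ for all $x\in B$, and the choice $x=1$ shows that $k=f(y)$. Therefore
the restriction of $f$ to $B$ is a homomorphism.
\end{proof}

Proposition \ref{stab} also gives a sharper form of \cite[Proposition 5.5 and Corollary 5.7]{GRS}.

\begin{cor}
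The action of $G$ identifies it with $Mlt_r(B)$, and no nontrivial element of this group fixes
two points. Furthermore, $(x\circ y)\circ z=x\circ(y\circ z)$ if and only if $y=z$ or
$1\in\{x,y,z\}$. In particular, if $|X|\ge2$, then the three nuclei and the center of $B(X)$ are
trivial.
\end{cor}

\begin{proof}
By Proposition \ref{stab}, only $e$ fixes two points. So $G$ acts faithfully, and it is
generated by the right translations $t_y$. The listed triples clearly associate. Conversely,
suppose that $x,y,z\ne1$ associate. Then $t_yt_zt_{y\circ z}$ fixes both $1$ and $x$, so
$t_yt_z=t_{y\circ z}$. The left side is a product of an even number of generators, whereas the
elements of $T$ have odd length. Hence $t_{y\circ z}=e$ and $y=z$. If $|X|\ge2$, then $B$ has at
least two elements other than $1$, so each such element occurs in each position of a triple that
does not associate.
\end{proof}

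\section{Open problems}

Two conjectures of \cite[Section 6]{GRS} are not settled by this paper, and as far as we know
they remain open.

\begin{conj}[\cite{GRS}]
All subloops of $B(X)$ are free Bol loops of exponent two.
\end{conj}

\begin{conj}[\cite{GRS}]
For finite $X$, the automorphism group of $B(X)$ is generated by the elementary automorphisms,
which multiply one free generator, on the left or on the right, by an element of the subloop
generated by the others.
\end{conj}

\begin{thebibliography}{9}

\bibitem{Ach} M. Aschbacher, \emph{On Bol loops of exponent $2$}, J. Algebra \textbf{288}
(2005), 99--136.

\bibitem{Ba} R. Baer, \emph{Nets and groups}, Trans. Amer. Math. Soc. \textbf{46} (1939),
110--141.

\bibitem{BS} B. Baumeister and A. Stein, \emph{Self-invariant $1$-factorizations of complete
graphs and finite Bol loops of exponent $2$}, Beitr\"age Algebra Geom. \textbf{51} (2010),
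117--135.

\bibitem{GRS} A. Grishkov, M. Rasskazova and G. Souza dos Anjos, \emph{Free Bol loops of
exponent two}, arXiv:2203.00808 (2022).

\bibitem{LS} R. C. Lyndon and P. E. Schupp, \emph{Combinatorial Group Theory}, Springer, 1977.

\bibitem{Na} G. P. Nagy, \emph{A class of finite simple Bol loops of exponent $2$}, Trans. Amer.
Math. Soc. \textbf{361} (2009), 5331--5343.

\bibitem{RST} E. Rips, Y. Segev and K. Tent, \emph{A sharply $2$-transitive group without a
non-trivial abelian normal subgroup}, J. Eur. Math. Soc. \textbf{19} (2017), 2895--2910.

\bibitem{TZ} K. Tent and M. Ziegler, \emph{Sharply $2$-transitive groups}, Adv. Geom.
\textbf{16} (2016), 131--134; arXiv:1408.5612.

\end{thebibliography}

\end{document}
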